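\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Trace Convexity]{Non-Commutative Trace Convexity is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric polynomial $p$ in non-commuting variables is trace convex if
$\Tr p(X)$ is a convex function of the Hermitian matrices $X$ in every size.
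In one variable this holds exactly when the Hessian of $p$ is a sum of squares
and commutators. We show that in several variables there is no effective
characterization. Trace convexity is undecidable for quartics in a fixed number
of variables, and for polynomials in two variables. Neither the degree four nor
the number two can be lowered. Moreover, a trace convex polynomial need not be
convex on a $\mathrm{II}_1$ factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $z=(z_1,\dots,z_g)$ be non-commuting variables and let $\R\langle z\rangle$
be the real algebra they generate freely. Reversing words defines an involution
${}^*$ on this algebra, and $p$ is \emph{symmetric} if $p^*=p$. The
\emph{Hessian} of $p$ is
\[
 p''(z)[h]=\frac{d^2}{dt^2}\,p(z+th)\Big|_{t=0},
\]
where $h=(h_1,\dots,h_g)$ is a second tuple of variables.

Suppose there are polynomials $f_j,u_l,v_l$ in $(z,h)$ such that
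\begin{equation}\label{eq:sos}
 p''=\sum_j f_j^*f_j+\sum_l [u_l,v_l].
\end{equation}
Then $X\mapsto\Tr p(X)$ is convex on tuples of Hermitian matrices of any size,
because commutators have trace zero. Klep, McCullough and Nelson \cite{KMN}
proved the converse for $g=1$. As far as we know, it has remained open whether
this convexity can be characterized in several variables, by \eqref{eq:sos} or
by some other algebraic certificate. We prove that it cannot.

The rest of the introduction fixes terminology, states the results and relates
them to earlier work.

\subsection{Polynomials and traces}
A \emph{tracial algebra} $(\cM,\tau)$ is a von Neumann algebra with a faithful
normal tracial state. The basic examples are the matrix algebras
$M_n(\mathbb C)$ with normalized trace. Polynomials are always evaluated at
self-adjoint elements. We write
\[
 \langle\xi,\zeta\rangle=\tau(\zeta^*\xi),\qquad
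 \|\xi\|=\langle\xi,\xi\rangle^{1/2},
\]
and $\|\cdot\|_\infty$ for the operator norm. Thus $\|\xi^*\|=\|\xi\|$ and
$\|u\xi v\|\le\|u\|_\infty\|\xi\|\|v\|_\infty$. A \emph{symmetry} is a
self-adjoint unitary.

\subsection{Convexity}
A symmetric polynomial $p$ is \emph{convex on $\cM$} if $X\mapsto\tau(p(X))$ is
a convex function of the self-adjoint tuple $X\in\cM^g$. Equivalently,
$\tau(p''(X)[H])\ge0$ for all self-adjoint $X$ and $H$. It is \emph{trace
convex} if it is convex on every matrix algebra. Real symmetric matrices give
the same notion, since $M_n(\mathbb C)$ embeds in $M_{2n}(\R)$.

Trace convex polynomials are the convex potentials of multi-matrix models
\cite{GM}. Related hypotheses, imposed in operator algebras, are used for free
diffusions and free transport \cite{GS,DGS}. Let $\cC_{g,d}$ denote the set of
trace convex polynomials of degree at most $d$ in $g$ variables. It is a closed
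convex cone in a finite dimensional space.

\subsection{Main results}
The first theorem says that a polynomial curve of quartics can meet this cone,
at the positive integers, in the complement of any recursively enumerable set.

\begin{theorem}\label{thm:main}
Let $E$ be a recursively enumerable set of positive integers. There are a $g$
and a symmetric quartic $p_m$ in $g$ variables, whose coefficients are integer
polynomials in a parameter $m$, such that for each positive integer $m$,
\begin{itemize}
\item[(i)] if $m\in E$, then $p_m$ is not trace convex; and
\item[(ii)] if $m\notin E$, then $p_m$ is convex on every tracial algebra.
\end{itemize}
\end{theorem}

\begin{proof} This is the content of Section \ref{sec:quartic}. \end{proof}

\begin{corollary}\label{cor:main}
There is a $g$ with the following properties.
\begin{itemize}
\item[(a)] No algorithm decides whether a quartic in $g$ variables with integer
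coefficients is trace convex.
\item[(b)] The cone $\cC_{g,4}$ is not semialgebraic.
\item[(c)] Every recursively enumerable set of trace convex integer polynomials
omits an integer quartic in $g$ variables which is convex on all tracial
algebras. In particular, some such quartic has no representation
\eqref{eq:sos}.
\end{itemize}
\end{corollary}

\begin{proof}
Take $E$ recursively enumerable and undecidable. This gives (a). If
$\cC_{g,4}$ were semialgebraic, then $\{t\in\R:p_t\in\cC_{g,4}\}$ would be a
finite union of points and intervals, so $E$ would be finite or cofinite. If a
set as in (c) contained $p_m$ for all $m\notin E$, then the complement of $E$
would be recursively enumerable. Finally, the integer polynomials satisfying
\eqref{eq:sos} form a recursively enumerable set, since Tarski's algorithm
decides \eqref{eq:sos} once the number and degrees of the terms are bounded.
\end{proof}

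The number of variables can be traded for degree.

\begin{theorem}\label{thm:two}
No algorithm decides whether a symmetric polynomial in two variables with
integer coefficients is trace convex. Further, $\cC_{2,d}$ is not semialgebraic
for large $d$.
\end{theorem}

\begin{theorem}\label{thm:factor}
There are a symmetric polynomial $p$ and a $\delta>0$ such that
$p-\delta\sum z_j^2$ is trace convex, but $p$ is not convex on some
$\mathrm{II}_1$ factor. One can choose $p$ to be a quartic, or to be a
polynomial in two variables.
\end{theorem}

\begin{proof}
Both theorems are proved in Section \ref{sec:two}.
\end{proof}

\begin{remark}
In one variable, and in degree at most three, trace convexity is decidable and
equivalent to \eqref{eq:sos}; see Example \ref{ex:low}. So degree four and two
variables are both optimal. We do not estimate the $g$ of Corollary
\ref{cor:main}, and we do not prove undecidability for two variables in a fixed
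degree.
\end{remark}

\subsection{The Hessian and earlier work}
Without the trace, convexity is rigid. A matrix convex polynomial has degree at
most two \cite{HM}. Hay, Helton, Lim and McCullough \cite{HHLM} showed that a
polynomial $p(a,x)$ which is matrix convex in $x$ is a sum of squares plus a
term affine in $x$. They write the partial Hessian as $V^*ZV$, with a border
vector $V$ and a middle matrix $Z$, and use direct sums to pass from positivity
of the Hessian to positivity of $Z$.

Proposition \ref{prop:middle} is an analogue of that step. With a trace, direct sums produce a middle matrix
which is evaluated at two independent tuples, one acting on the left and one on
the right. As in \cite{HHLM}, a class of parameter variables $a$ lets us
prescribe the middle matrix of the partial Hessian. We choose it to encode a
Diophantine equation or a nonlocal game.

The closest undecidability theorem is that of Mehta, Slofstra and Zhao
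\cite{MSZ}, for positivity in a tensor product of free algebras and for trace
positivity. It is stated for polynomials of unrestricted size, and these need
not be Hessians. From it we take the idea of separating exact solvability of a
system of relations from a linear error bound at almost tracial vectors. Fu,
Miller and Slofstra \cite{FMS} proved undecidability of membership in sets of
quantum correlations of fixed size. Reductions from Hilbert's tenth problem to
dimension-free inequalities appear in \cite{HN} for graph densities and in
\cite{DS} for polynomials in power traces. Our integers come from the theorem of
Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS} on scalar sums of
projections, which was brought to quantum correlations in \cite{DPP,MPS}.

In commuting variables, convexity of quartics is decidable but NP-hard
\cite{AOPT}. Proposition \ref{prop:complete} adapts the device used there of
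adding separate quartics in the two groups of variables. Theorem
\ref{thm:factor} and the first half of Theorem \ref{thm:two} use
$\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, while Theorem \ref{thm:main} does
not. For trace positivity on contractions, the analogue of Theorem
\ref{thm:factor} follows from \cite{KS} and \cite{JNVWY}.

\subsection{Organization of the paper}
Section \ref{sec:middle} treats the middle matrix and turns a prescribed
partial Hessian into a question of joint convexity. Section \ref{sec:four}
contains an estimate for sums of four symmetries, which leads to Theorem
\ref{thm:main} in Section \ref{sec:quartic}. Sections \ref{sec:games} and
\ref{sec:two} deal with games and with two variables. They depend only on
Section \ref{sec:middle} and the appendix.

\section{The Middle Matrix of the Trace Hessian}\label{sec:middle}

Choose an ordered pair of distinct positions in a word $w$. Rotate $w$
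cyclically into the form $z_i\,u\,z_j\,v$, where $z_i$ and $z_j$ are the first
and second chosen letters. Record $u\otimes v$ in the $(i,j)$ entry of a
$g\times g$ matrix. Summing over the ordered pairs and extending linearly
defines the \emph{middle matrix} $Z$ of a polynomial $p$. Modulo commutators,
$p''$ is obtained from $Z$ by replacing each $u\otimes v$ in the $(i,j)$ entry
by $h_iuh_jv$ and adding. In free probability $Z$ is familiar as the Jacobian
of the cyclic gradient.

Given Hermitian tuples $X$ and $Y$ of sizes $n$ and $n'$, let $u\otimes v$ act
on $n\times n'$ matrices by $K\mapsto u(X)Kv(Y)$. This defines an operator
$Z(X,Y)$ on $g$-tuples of such matrices. When $p$ is symmetric, it is
self-adjoint for the Hilbert--Schmidt inner product.

\begin{proposition}\label{prop:middle}
A symmetric polynomial is trace convex if and only if $Z(X,Y)\succeq0$ for all
$X$ and $Y$.
\end{proposition}

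\begin{proof}
Sufficiency follows from $\Tr p''(X)[H]=\langle Z(X,X)H,H\rangle_{\rm HS}$. For
necessity evaluate the Hessian at $X\oplus Y$ in the direction
$H_j=\left(\begin{smallmatrix}0&K_j\\K_j^*&0\end{smallmatrix}\right)$. There
\[
 \Tr(H_iuH_jv)=\Tr\big(K_i^*u(X)K_jv(Y)\big)+\Tr\big(K_j^*v(X)K_iu(Y)\big).
\]
Exchanging the two chosen positions exchanges the two terms on the right. Hence
$\Tr p''(X\oplus Y)[H]=2\langle Z(X,Y)K,K\rangle_{\rm HS}$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:low}
If $p$ has degree at most three, then $Z$ is affine. It is positive
semidefinite everywhere only if it is a constant positive semidefinite matrix,
and then \eqref{eq:sos} holds. If $g=1$, then $Z$ is the divided difference of
$p'$. So trace convexity is ordinary convexity on $\R$, which is Klein's lemma,
and \eqref{eq:sos} holds by \cite{KMN}. Both conditions are decidable.
\end{example}

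\begin{example}\label{ex:quartic}
Let $p=(\sum z_j^2)^2$. In any tracial algebra,
\[
 \tfrac12\tau(p''(X)[H])
 =\Big\|\sum_j(X_jH_j+H_jX_j)\Big\|^2+2\sum_{i,j}\|H_iX_j\|^2 .
\]
\end{example}

\begin{example}
Split the variables as $z=(a,x)$ and let $r=\sum x_jR_{jl}(a)x_l$ be symmetric.
Matrix convexity in $x$ forces $R(A)\succeq0$, and then $R$ factors
\cite{HHLM}. The $x$ block of our middle matrix has entries
$R_{jl}\otimes1+1\otimes R_{lj}$. Trace convexity in $x$ requires positivity
only of this sum of a left and a right action.
\end{example}

\subsection{Prescribing the partial Hessian}
Let $|q|$ denote the sum of the absolute values of the coefficients of $q$.

\begin{proposition}\label{prop:complete}
Let $b(x)$ be symmetric and homogeneous of degree two. Let $q_1,\dots,q_L$ each
have the form $\sum_jc_j(a)x_j$ with $\deg c_j\le1$. Put
\[
 r=b+\sum_l q_l^*q_l,\qquad
 p=r+\kappa\Big(\sum a_i^2+\big(\sum a_i^2\big)^2+\big(\sum x_j^2\big)^2\Big),
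\]
where $\kappa\ge2\sum|q_l|^2$. Then, in each tracial algebra $\cM$,
\begin{itemize}
\item[(i)] $\tau(p''(A,0)[0,K])=2\tau(r(A,K))$ for all $A$ and $K$; and
\item[(ii)] if $\tau(r(A,K))\ge0$ for all $A$ and $K$, then $p$ is convex on
$\cM$.
\end{itemize}
\end{proposition}

\begin{proof}
Item (i) is read off from the coefficient of $t^2$ in $p(A,tK)$. For (ii), fix
a point $(A,X)$ and a direction $(H,K)$, and set
\[
 \Theta_1=\sum_i\|H_i\|^2+\sum_{i,i'}\|H_iA_{i'}\|^2,\qquad
 \Theta_2=\sum_{j,j'}\|K_jX_{j'}\|^2 .
\]
Let $q$ be one of the $q_l$ and let $\dot q$ be its part of degree one in $a$.
The coefficient of $t^2$ in $\|q(A+tH,X+tK)\|^2$ is
\[
 \|q(A,K)+\dot q(H,X)\|^2+2\operatorname{Re}\langle q(A,X),\dot q(H,K)\rangle .
\]
This is at least
\[
 \|q(A,K)\|^2-2|\langle q(A,K),\dot q(H,X)\rangle|
 -2|\langle q(A,X),\dot q(H,K)\rangle| .
\]
By cyclicity, each of these inner products is a linear combination of terms
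\[
 \tau\big((H_ic)(K_jX_{j'})\big)\quad\text{or}\quad
 \tau\big((H_ic)(X_jK_{j'})\big),
\]
where $c$ is $1$ or some $A_{i'}$. The absolute values of the coefficients sum
to at most $|q|^2$. By Cauchy--Schwarz each term has modulus at most
$\frac12(\Theta_1+\Theta_2)$. Therefore
\[
 \tfrac12\tau(r''(A,X)[H,K])\ge\tau(r(A,K))-\kappa(\Theta_1+\Theta_2).
\]
By Example \ref{ex:quartic}, half the Hessian of $p-r$ has trace at least
$\kappa(\Theta_1+\Theta_2)$. Adding the two inequalities proves (ii).
\end{proof}

\subsection{Left and right actions}
If $A,B\in\cM$ are self-adjoint, then left multiplication by $A$ and right
multiplication by $B$ are commuting self-adjoint operators on $L^2(\cM,\tau)$.
Their joint spectral theorem gives, for Lipschitz $\chi:\R\to\R$,
\begin{equation}\label{eq:lip}
 \|\chi(A)\xi-\xi\chi(B)\|\le\Lip(\chi)\,\|A\xi-\xi B\| .
\end{equation}

\section{Sums of Four Symmetries}\label{sec:four}

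Let
\[
 \Omega=\{0\}\cup\{4/n:\ n\in\Z,\ n\ne0\}.
\]
By \cite{KRS}, these are exactly the scalars which are sums of four symmetries.
We recall the construction and then prove a form of the converse with a linear
error bound. In this section $\lesssim$ hides an absolute constant.

\begin{lemma}\label{lem:exist}
For each nonzero integer $n$ there are four real symmetries of size $|n|$ whose
sum is $(4/n)I$.
\end{lemma}

\begin{proof}
After a change of sign, assume $n>0$. Put $s=4/n$ and
$A=\diag(2-js)_{j=0}^{n-1}$. Then $B=sI-A$ has the same eigenvalues as $A$.
They consist of $2$, possibly $0$, and pairs $\pm t$ with $0<t<2$. Now $2=1+1$
and $0=1-1$, while $\diag(t,-t)$ is the sum of the two symmetries
\[
 \begin{pmatrix}t/2&\pm\sqrt{1-t^2/4}\\ \pm\sqrt{1-t^2/4}&-t/2\end{pmatrix}.
\]
So each of $A$ and $B$ is a sum of two symmetries.
\end{proof}

\begin{lemma}\label{lem:four}
Let $U_1,\dots,U_4\in\cM$ be symmetries with sum $S$, let $s\in[-4,4]$, and let
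$\zeta\in\cM$ satisfy $\|\zeta\|=1$. If $\|(S-s)\zeta\|\le\delta$ and
$\|[U_j,\zeta]\|\le\delta$ for each $j$, then $\dist(s,\Omega)\lesssim\delta$.
\end{lemma}

\begin{proof}
Assume $s\ne0$. Put $A=U_1+U_2$, $B=U_3+U_4$ and
\[
 \chi(t)=\sin(2\pi t/s),\qquad F(t)=t\sin(4\pi/s)-2\chi(t).
\]
The function $F$ is odd, vanishes at $\pm2$, and has $\Lip(F)\lesssim1/|s|$.
Hence $F(t)=(4-t^2)G(t)$, where $G$ is odd and continuous, and
$|G|\le\frac12\Lip(F)$ on $[-2,2]$.

The element $A'=U_1-U_2$ anticommutes with $A$, and so with $G(A)$. Also
$A'^2=4-A^2$. Thus $2F(A)=[A',R]$, where $R=A'G(A)$. Since $\tau$ is a trace,
\[
 \langle[A',R]\zeta,\zeta\rangle
 =\langle R\zeta,[A',\zeta]\rangle-\langle R[A',\zeta],\zeta\rangle .
\]
The right side has modulus $\lesssim\delta/|s|$. The same argument applies to
$B$, so
\begin{equation}\label{eq:FAB}
 |\langle(F(A)+F(B))\zeta,\zeta\rangle|\lesssim\delta/|s| .
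\end{equation}

Next, $\|[B,\zeta]\|\le2\delta$ and $\|A\zeta-\zeta(s-B)\|\le3\delta$. Because
$\chi(s-t)=-\chi(t)$, two applications of \eqref{eq:lip} give
$\|(\chi(A)+\chi(B))\zeta\|\lesssim\delta/|s|$. Consequently
\[
 \|(F(A)+F(B))\zeta-s\sin(4\pi/s)\zeta\|\lesssim\delta/|s| .
\]
Comparison with \eqref{eq:FAB} yields $s^2|\sin(4\pi/s)|\lesssim\delta$.

Let $n$ be an integer nearest to $4/s$. Then $|n|\ge2/|s|$ and
$|n-4/s|\le\frac12|\sin(4\pi/s)|$. Therefore
\[
 |s-4/n|=\frac{|s|}{|n|}\,|n-4/s|\le\tfrac14s^2|\sin(4\pi/s)|\lesssim\delta .
 \qedhere
\]
\end{proof}

\section{Quartics and Diophantine Equations}\label{sec:quartic}

Fix a recursively enumerable set $E$. By the theorem of Davis, Putnam, Robinson
and Matiyasevich \cite{Mat}, there is an integer polynomial $D$ such that a
positive integer $m$ lies in $E$ exactly when $D(m,n_1,\dots,n_k)=0$ has an
integer solution. After replacing each unknown by a difference of two unknowns,
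we may require every $n_i$ to be nonzero. Let $e\ge1$ bound the degree of $D$.
In this section, the constants hidden by $\lesssim$ and the constants $C,C_0,C_1$
depend only on $D$ and $e$.

In commuting variables $s=(s_1,\dots,s_k)$ define
\[
 Q_m(s)=m^{-e}(s_1\cdots s_k)^eD(m,4/s_1,\dots,4/s_k)
 =\sum_{\alpha\in\{0,\dots,e\}^k}c_\alpha(m)s^\alpha .
\]
The $c_\alpha(m)$ are bounded for $m\ge1$, and $m^ec_\alpha(m)\in\Z[m]$. A
nonzero integer has modulus at least one, so
\begin{equation}\label{eq:gap}
 |Q_m(\sigma)|\ge m^{-e}|\sigma_1\cdots\sigma_k|^e
 \qquad(m\notin E,\ \sigma\in\Omega^k).
\end{equation}

\subsection{An error bound}
Let $U_{ij}\in\cM$, for $1\le i\le k$ and $1\le j\le4$, be arbitrary
symmetries. Put
\[
 S_i=\sum_jU_{ij},\qquad W=(S_1\cdots S_k)^*(S_1\cdots S_k),
\]
and $Q_m(S)=\sum c_\alpha(m)S_1^{\alpha_1}\cdots S_k^{\alpha_k}$. The
\emph{defect} of $\xi\in\cM$ is
\[
 \eta(\xi)=\sum_{i,j}\|[U_{ij},\xi]\|+\sum_{i,j,l}\|[U_{ij},S_l]\xi\|
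 +\|Q_m(S)\xi\| .
\]

\begin{proposition}\label{prop:error}
Let $N=e(2k+1)+2$. If $m\notin E$, then
\[
 \|W^N\xi\|\lesssim m^N\eta(\xi)\qquad\text{for all }\xi\in\cM .
\]
\end{proposition}

It is essential that the right side is linear in the defect. We will cut $\xi$
into approximate eigenvectors, using the following lemma.

\begin{lemma}\label{lem:cut}
Let $T$ be one of $S_1,\dots,S_k,W$. Suppose $\chi:\R\to[0,1]$ satisfies
$\Lip(\chi)\le\Lambda$, where $\Lambda\ge1$. Then
\begin{itemize}
\item[(i)] $\|R\chi(T)\xi\|\le\|R\xi\|+C\Lambda\|R\|_\infty\,\eta(\xi)$ for
every $R\in\cM$; and
\item[(ii)] $\eta(\chi(T)\xi)\lesssim\Lambda\eta(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
The Leibniz rule gives $\|[v,\xi]\|\lesssim\eta(\xi)$ for each word $v$ of
length at most $2k$ in the $S_l$. By \eqref{eq:lip},
\begin{equation}\label{eq:comm}
 \|[\chi(T),\xi]\|\lesssim\Lambda\eta(\xi).
\end{equation}
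Now (i) follows from $R\chi(T)\xi=R\xi\chi(T)+R[\chi(T),\xi]$. Taking
$R=[U_{ij},S_l]$ and $R=Q_m(S)$ bounds the second and third parts of
$\eta(\chi(T)\xi)$.

For the first part, let $U$ be one of the $U_{ij}$. The commutator $[U,T]$ is a
sum of at most $2k$ terms $u[U,S_l]v$, with $u,v$ words as above. Since
\[
 u[U,S_l]v\xi=u[U,S_l]\xi v+u[U,S_l][v,\xi],
\]
we have $\|[U,T]\xi\|\lesssim\eta(\xi)$. As $UTU-T=-U[U,T]$, it follows that
$\|UTU\xi-\xi T\|\lesssim\eta(\xi)$. Applying \eqref{eq:lip} to $UTU$ and $T$
gives
\[
 \|U\chi(T)U\xi-\xi\chi(T)\|\lesssim\Lambda\eta(\xi).
\]
Combine this with \eqref{eq:comm} and $\|[U,\xi]\|\le\eta(\xi)$. The result is
\[
 \|[U,\chi(T)\xi]\|=\|U\chi(T)\xi U-\chi(T)\xi\|\lesssim\Lambda\eta(\xi).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:error}]
\emph{Step 1.} Suppose $0<\delta\le1$, $s\in[-4,4]^k$, and
\begin{equation}\label{eq:approx}
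 \|\zeta\|=1,\qquad\eta(\zeta)\le\delta,\qquad
 \|(S_i-s_i)\zeta\|\le9\delta\quad(1\le i\le k).
\end{equation}
Lemma \ref{lem:four} provides $\sigma\in\Omega^k$ with
$\|(S_i-\sigma_i)\zeta\|\lesssim\delta$. If $v$ is a word of bounded length,
replacing its letters one at a time, starting from the right, shows that
$\|(v(S)-v(\sigma))\zeta\|\lesssim\delta$. Hence
\[
 |Q_m(\sigma)|\lesssim\delta,\qquad
 \|W\zeta\|\lesssim|\sigma_1\cdots\sigma_k|+\delta .
\]
By \eqref{eq:gap}, the conditions \eqref{eq:approx} therefore imply
\begin{equation}\label{eq:small}
 \|W\zeta\|\le C_0\,m\,\delta^{1/e}.
\end{equation}

\emph{Step 2.} Let $0<\lambda\le16^k$, and let $R_0$ be the spectral projection
of $W$ for $[0,\lambda)$. We claim that
\begin{equation}\label{eq:band}
 R_0\phi=0\quad\Longrightarrow\quad
 \|\phi\|\lesssim(m/\lambda)^{N-2}\eta(\phi).
\end{equation}
Let $\delta\le\frac12$ be the largest reciprocal of a positive integer with
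$C_0m\delta^{1/e}<\lambda/2$. Then $1/\delta\lesssim(m/\lambda)^e$. The
functions
\[
 \chi_c(t)=\max(0,1-|t-c|/\delta),\qquad c\in\delta\Z\cap[-4,4],
\]
sum to one on $[-4,4]$. So $\phi$ is the sum of the $(1+8/\delta)^k$ elements
\[
 \zeta_s=\chi_{s_1}(S_1)\cdots\chi_{s_k}(S_k)\phi,\qquad
 s\in(\delta\Z\cap[-4,4])^k .
\]

Fix $s$. For $1\le i\le k$, let $R_i$ be the spectral projection of $S_i$ for
$\{t:|t-s_i|>\delta\}$, so that $R_i\chi_{s_i}(S_i)=0$. Apply Lemma
\ref{lem:cut} to the $k$ factors in turn. This shows that $\eta(\zeta_s)$ and
$\|R_0\zeta_s\|,\dots,\|R_k\zeta_s\|$ are all at most
\[
 \mu=C_1\delta^{-k}\eta(\phi).
\]
Suppose that $\|\zeta_s\|>\mu/\delta$, and put $\zeta=\zeta_s/\|\zeta_s\|$. Then
$\eta(\zeta)\le\delta$ and $\|R_i\zeta\|\le\delta$ for $0\le i\le k$. Since
$\|(S_i-s_i)\zeta\|\le\delta+8\|R_i\zeta\|$, the conditions \eqref{eq:approx}
hold. But
\[
 \|W\zeta\|\ge\lambda\|(1-R_0)\zeta\|\ge\lambda/2,
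\]
contrary to \eqref{eq:small}. Thus $\|\zeta_s\|\le\mu/\delta$. Summing over $s$
gives $\|\phi\|\lesssim\delta^{-2k-1}\eta(\phi)$, which proves \eqref{eq:band}.

\emph{Step 3.} Put $\lambda_j=16^k2^{-j}$. For $j\ge0$, let $\theta_j$ be the
piecewise linear function with nodes $\lambda_{j+1},\lambda_j,\lambda_{j-1}$
which equals one at $\lambda_j$ and vanishes outside
$(\lambda_{j+1},\lambda_{j-1})$. Then $t^N=\sum_jt^N\theta_j(t)$ uniformly on
$[0,16^k]$, an interval containing the spectrum of $W$.

Let $\phi_j=\theta_j(W)\xi$. By Lemma \ref{lem:cut},
$\eta(\phi_j)\lesssim2^j\eta(\xi)$. Using \eqref{eq:band} with
$\lambda=\lambda_{j+1}$, we conclude that
\[
 \|W^N\xi\|\le\sum_{j\ge0}\lambda_{j-1}^N\|\phi_j\|
 \lesssim\sum_{j\ge0}2^{-jN}(m2^j)^{N-2}2^j\eta(\xi)
 \lesssim m^N\eta(\xi). \qedhere
\]
\end{proof}

\subsection{The quartic}
Let $J=\{0,\dots,2N\}^k$ and $\beta=(2N,\dots,2N)$, and let $\mathbf e_i$ be the
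$i$-th standard basis vector of $\Z^k$. The parameter variables are $a_{ij}$.
The remaining variables are $x_\alpha$ and $y_{\alpha ij}$, where $\alpha\in J$,
$1\le i\le k$ and $1\le j\le4$. Let $q_1,\dots,q_L$ list the polynomials
\begin{gather*}
 a_{ij}x_\alpha-y_{\alpha ij},\qquad a_{ij}y_{\alpha ij}-x_\alpha,\\
 x_{\alpha+\mathbf e_i}-\sum_jy_{\alpha ij}\quad(\alpha+\mathbf e_i\in J),
 \qquad m^e\sum_\alpha c_\alpha(m)x_\alpha .
\end{gather*}
They have the form required in Proposition \ref{prop:complete}.

\begin{lemma}\label{lem:dichotomy}
There is an integer $C$ with the following property. If $m\notin E$, then for
all self-adjoint $A,X,Y$ in any tracial algebra,
\[
 \|X_\beta\|\le Cm^N\epsilon,\qquad\text{where }\
 \epsilon^2=\sum_l\|q_l(A,X,Y)\|^2 .
\]
If $m\in E$, there are real symmetric matrices with $\epsilon=0$ and
$X_\beta\ne0$.
\end{lemma}

\begin{proof}
Suppose $m\notin E$. Put $U_{ij}=\sgn(A_{ij})$, where $\sgn(0)=1$. Fix
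$\alpha,i,j$ and suppress these indices. The scalar inequalities
$|\sgn(t)\mp1|\le2|t\mp1|$ and the identity
\[
 2(UX-Y)=(U-1)(X+Y)+(U+1)(X-Y)
\]
give
\[
 \|UX-Y\|\le\|(A-1)(X+Y)\|+\|(A+1)(X-Y)\| .
\]
The two elements on the right are the sum and the difference of $AX-Y$ and
$AY-X$. Hence $\|UX-Y\|\le2\epsilon$. Taking adjoints,
$\|XU-Y\|\le2\epsilon$ too.

Write $\xi\approx\xi'$ when $\|\xi-\xi'\|\lesssim\epsilon$. We now have
\[
 U_{ij}X_\alpha\approx X_\alpha U_{ij},\qquad
 S_iX_\alpha\approx X_{\alpha+\mathbf e_i}.
\]
By induction, $v(S)X_0\approx X_\alpha$ for each word $v$ of multidegree
$\alpha\in J$. In particular $W^NX_0\approx X_\beta$ and $Q_m(S)X_0\approx0$.
Moreover,
\[
 U_{ij}S_lX_0\approx U_{ij}X_{\mathbf e_l}\approx X_{\mathbf e_l}U_{ij}
 \approx S_lX_0U_{ij}\approx S_lU_{ij}X_0 .
\]
Thus $\eta(X_0)\lesssim\epsilon$, and Proposition \ref{prop:error} gives the
bound.

Suppose $m\in E$. Choose a solution in nonzero integers $n_i$ and put
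$\sigma_i=4/n_i$. By Lemma \ref{lem:exist} and direct sums, there are real
symmetries $U_{ij}$ of a common size with $\sum_jU_{ij}=\sigma_iI$. Take
$A_{ij}=U_{ij}$, $X_\alpha=\sigma^\alpha I$ and
$Y_{\alpha ij}=\sigma^\alpha U_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
 r_m=-x_\beta^2+\sum_l(Cm^Nq_l)^*(Cm^Nq_l).
\]
By Lemma \ref{lem:dichotomy}, if $m\notin E$, then all values of $r_m$ in all
tracial algebras have nonnegative trace. If $m\in E$, then some matrix value
has negative trace. The coefficients of $Cm^Nq_l$ lie in $\Z[m]$. So there is a
$\kappa\in\Z[m]$ which satisfies the hypothesis of Proposition
\ref{prop:complete} for all $m\ge1$. That proposition supplies $p_m$.
\end{proof}

\begin{remark}
The polynomials $r_m$ show that trace positivity is also undecidable for
quartics in a fixed number of variables.
\end{remark}

\section{Quartics and Games}\label{sec:games}

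A \emph{game} with $n$ questions and $k$ answers consists of a rational
probability distribution $\pi(i,i')$ on pairs of questions and a predicate
$V(i,j,i',j')\in\{0,1\}$, where $1\le j,j'\le k$. Put
$c_{iji'j'}=\pi(i,i')V(i,j,i',j')$. These numbers sum to at most $k^2$.

A family of \emph{measurements} is a family of projections $P_{ij}$ with
$\sum_jP_{ij}=1$ for each $i$. The \emph{entangled value} of the game is the
supremum of
\[
 \sum c_{iji'j'}\langle(P_{ij}\otimes P'_{i'j'})\psi,\psi\rangle
\]
over finite dimensional measurements $P,P'$ and unit vectors $\psi$. A
\emph{tracial strategy} is a family of measurements in a tracial algebra. Its
value is $\sum c_{iji'j'}\tau(P_{ij}P_{i'j'})$.

\begin{theorem}[Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}]
\label{thm:mip}
There is an algorithm which assigns a game to each Turing machine so that
\begin{itemize}
\item[(i)] if the machine halts, the game has a tracial strategy of value $1$
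in a matrix algebra; and
\item[(ii)] if it does not halt, the entangled value is at most $\frac12$.
\end{itemize}
\end{theorem}

The perfect strategies in \cite{JNVWY} are finite dimensional, projective and
synchronous. Such a strategy comes from a trace on a finite dimensional
$C^*$-algebra, and passing to a matrix summand gives (i). The next lemma is a
standard consequence.

\begin{lemma}\label{lem:sep}
Some game has entangled value at most $\frac12$ and a tracial strategy of value
at least $\frac78$.
\end{lemma}

\begin{proof}
By the GNS construction, the values of tracial strategies are those given by
normalized positive definite class functions on the free product of $n$ cyclic
groups of order $k$. The functions giving value at least $\frac78$ are cut out
of a compact product of discs by a computable list of closed semialgebraic
conditions. If there are none, a finite sublist is inconsistent, and Tarski's
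algorithm detects this. So the games without such a strategy form a recursively
enumerable set. If the lemma were false, Theorem \ref{thm:mip} would then make
the set of non-halting machines recursively enumerable.
\end{proof}

\begin{proposition}\label{prop:game}
From a game one can compute a symmetric rational quartic $p$ with the following
properties.
\begin{itemize}
\item[(i)] If the entangled value is at most $\frac12$, then $p$ is trace
convex.
\item[(ii)] If there is a tracial strategy of value at least $\frac78$ in $\cM$,
then $\tau(p''(X)[H])\le-\frac14$ for some self-adjoint tuples $X,H$ in $\cM$
whose entries have operator norm at most $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Use variables $a_i$, $x_0$ and $x_{ij}$. Let $q_l$ list the polynomials
$(a_i-j)x_{ij}$ and $x_0-\sum_jx_{ij}$, and put
\[
 r=\tfrac34x_0^2
 -\tfrac12\sum c_{iji'j'}(x_{ij}x_{i'j'}+x_{i'j'}x_{ij})
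 +\sum_l(9k^3q_l)^*(9k^3q_l).
\]
Let $p$ be given by Proposition \ref{prop:complete}.

For a tracial strategy of value $\omega$, take $A_i=\sum_jjP_{ij}$, $K_0=1$ and
$K_{ij}=P_{ij}$. All the $q_l$ vanish, so $\tau(r(A,K))=\frac34-\omega$. This
proves (ii).

For (i), let $A,K$ be tuples of Hermitian matrices and put
$\epsilon^2=\sum\|q_l(A,K)\|^2$. Partition $\R$ into $k$ intervals according to
the nearest element $j$ of $\{1,\dots,k\}$. Let $P_{ij}$ be the corresponding
spectral projections of $A_i$. Then $\|(1-P_{ij})K_{ij}\|\le2\epsilon$. From
\[
 K_{ij}-P_{ij}K_0=(1-P_{ij})K_{ij}-\sum_{j'\ne j}P_{ij}K_{ij'}
 -P_{ij}\Big(K_0-\sum_{j'}K_{ij'}\Big)
\]
and its adjoint we obtain
\[
 \|K_{ij}-P_{ij}K_0\|=\|K_{ij}-K_0P_{ij}\|\le3k\epsilon .
\]
Hence
\[
 \tau(K_{ij}K_{i'j'})\le\langle P_{ij}K_0P_{i'j'},K_0\rangle
 +6k\epsilon\|K_0\|+9k^2\epsilon^2 .
\]
Left and right multiplication on $M_d(\mathbb C)=\mathbb C^d\otimes\mathbb C^d$
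act on different tensor factors. So the sum of the first terms on the right,
with weights $c_{iji'j'}$, is at most $\frac12\|K_0\|^2$. It follows that
\[
 \tau(r(A,K))\ge\tfrac14\|K_0\|^2-6k^3\epsilon\|K_0\|
 +(81k^6-9k^4)\epsilon^2\ge0 .
\]
Proposition \ref{prop:complete} completes the proof.
\end{proof}

\section{Two Variables}\label{sec:two}

We first show that partial trace convexity becomes joint trace convexity after
a small perturbation and the addition of a quadratic in the parameters. Let
$\Phi_d$ be the polynomial of Lemma \ref{lem:dominate}, formed in all the
variables present.

\begin{lemma}\label{lem:param}
Let $f(a,x)$ be symmetric of degree at most $d$, where $d\ge2$. Suppose
$\Tr f(A,X)$ is convex in $X$ for every Hermitian matrix tuple $A$. Then for
each $\epsilon>0$ there is a $\kappa$ such that
\[
 f+\epsilon\Phi_d+\kappa\sum a_i^2
\]
is trace convex. For rational $f$ and $\epsilon$, a rational $\kappa$ can be
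computed.
\end{lemma}

\begin{proof}
Fix a point $(A,X)$ and a direction $(H,K)$, and put $\rho^2=\sum\|H_i\|^2$. Let
$\Theta$ be the largest of the numbers $\|uGv\|$, where $G$ is an entry of
$(H,K)$ and $u,v$ are words in $(A,X)$ of total length at most $d-2$.

The part of $\tau(f''(A,X)[H,K])$ not involving $H$ is nonnegative. The rest is
a linear combination of terms $\tau(H_iuGv)$, so it is at least
$-d^2|f|\rho\Theta$. By Lemma \ref{lem:dominate}, the trace of the full Hessian
is at least
\[
 \epsilon\Theta^2-d^2|f|\rho\Theta+2\kappa\rho^2 .
\]
This is nonnegative for $\kappa=d^4|f|^2/(8\epsilon)$.
\end{proof}

\begin{proposition}\label{prop:two}
Fix $g$. There is a rational linear map, computable from $g$, which sends a
symmetric $p$ of degree at most four in $g$ variables and three scalars
$\epsilon,\kappa_1,\kappa_2$ to a symmetric polynomial $P$ in two variables, so
that the following hold for $\epsilon>0$.
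\begin{itemize}
\item[(i)] There are $\kappa_1,\kappa_2$, computable from $p$ and $\epsilon$
when these are rational, such that $P$ is trace convex if $p$ is.
\item[(ii)] For each positive integer $R$ there is a $\Gamma$, computable from
$g$ and $R$, with the following property. If $X,H$ are self-adjoint tuples in
$\cM$ with entries of operator norm at most $R$, and
\[
 \tau(p''(X)[H])<-\epsilon\Gamma,
\]
then $P$ is not convex on $M_g(\cM)$, whatever $\kappa_1$ and $\kappa_2$ are.
\end{itemize}
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_g$ be the Lagrange interpolation polynomials for the nodes
$1,\dots,g$. In three single variables $a,b,x$, put $t_j=e_1(a)(1+b)e_j(a)$ and
\[
 P_1(a,b,x)=p(t_1xt_1^*,\dots,t_gxt_g^*)+\epsilon\Phi_{d_1}(a,b,x)
 +\kappa_1(a^2+b^2).
\]
In two variables $a,y$, put $\Delta=\sum_je_j(a)ye_j(a)$ and
\[
 P(a,y)=P_1(a,y-\Delta,\Delta)+\epsilon\Phi_{d_2}(a,y)+\kappa_2a^2 .
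\]
Here $d_1$ and $d_2$ are bounds, depending only on $g$, for the degrees of the
first summands.

Each $t_jxt_j^*$ is linear in $x$. So if $p$ is trace convex, Lemma
\ref{lem:param} gives a $\kappa_1$ making $P_1$ trace convex. Since $\Delta$ is
linear in $y$, a second application gives $\kappa_2$. This proves (i).

For (ii), let $B$ be the $g\times g$ matrix with zeros on the diagonal and ones
elsewhere. In $M_g(\cM)$ substitute
\[
 a=\diag(1,\dots,g),\qquad y=B+\diag(X_1+sH_1,\dots,X_g+sH_g),
\]
with $s$ real. Then $\Delta$ is the diagonal part of $y$, and $y-\Delta=B$. With
$b=B$, the polynomial $t_j$ becomes the matrix unit $E_{1j}$. Thus
$t_j\Delta t_j^*=E_{11}\otimes(X_j+sH_j)$. The terms containing $\kappa_1$ and
$\kappa_2$ do not depend on $s$.

The second derivative at $s=0$ of the normalized trace of $P$ is therefore
$g^{-1}\tau(p''(X)[H])$ plus $\epsilon$ times a contribution from $\Phi_{d_1}$
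and $\Phi_{d_2}$. The triangle inequality bounds this contribution by a number
$\Gamma/g$ computable from $g$ and $R$. So the second derivative is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Given a Turing machine, compute its game by Theorem \ref{thm:mip} and the
quartic $p$ by Proposition \ref{prop:game}. Apply Proposition \ref{prop:two}
with $R=k$, a rational $\epsilon>0$ satisfying $\epsilon\Gamma<\frac14$, and
$\kappa_1,\kappa_2$ as in its item (i). The resulting $P$ is trace convex
exactly when the machine does not halt. Clearing denominators proves the first
assertion.

Now take $g$ as in Corollary \ref{cor:main}, and let $d$ bound the degree of $P$.
By Proposition \ref{prop:two}, a polynomial $p$ lies in $\cC_{g,4}$ if and only
if for every $\epsilon>0$ there are $\kappa_1,\kappa_2$ with $P\in\cC_{2,d}$. If
$\cC_{2,d}$ were semialgebraic, the Tarski--Seidenberg theorem would make
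$\cC_{g,4}$ semialgebraic as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Apply Proposition \ref{prop:game} to the game of Lemma \ref{lem:sep}. This gives
a trace convex quartic which is not convex on some tracial algebra. Proposition
\ref{prop:two}, with $\epsilon$ small, gives a polynomial in two variables with
the same properties. In either case the Hessian has negative trace at some
point and direction, and this persists after adding $\delta\sum z_j^2$ with
$\delta>0$ small. Finally, every tracial algebra has a trace preserving
embedding into a $\mathrm{II}_1$ factor.
\end{proof}

\section{Appendix: A Dominating Hessian}

The following is a quantitative form of Klein's lemma, applied to a linear
pencil.

\begin{lemma}\label{lem:dominate}
Given $g$ and $d\ge2$, one can compute a symmetric integer polynomial
$\Phi_d(z_1,\dots,z_g)$ such that, in every tracial algebra,
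\[
 \tau(\Phi_d''(X)[H])\ge\|u(X)H_lv(X)\|^2
\]
for all $l$ and all words $u,v$ of total length at most $d-2$.
\end{lemma}

\begin{proof}
Consider the Euclidean space with orthonormal basis $f_w$, indexed by the words
of length at most $d-1$. Let $C_lf_w=f_{z_lw}$, read as zero if the word is too
long, and let $T_l=C_l+C_l^*$. If $w,w'$ have the same length, at most $d-1$,
then $\langle w'(T)f_\emptyset,f_w\rangle$ is one for $w=w'$ and zero otherwise.
Put $L(z)=\sum T_lz_l$, and let $\Phi_d$ be the sum of the diagonal entries of
$\sum_{n=1}^{d-1}L(z)^{2n}$.

Write $L=L(X)$ and $G=L(H)$, and use the trace $\tau'=\Tr\otimes\tau$ and its
$2$-norm. The $n$-th summand contributes
\[
 2n\sum_{\nu=0}^{2n-2}\tau'(L^\nu GL^{2n-2-\nu}G)
\]
to $\tau(\Phi_d''(X)[H])$. For $-1\le\rho\le1$ we have
$1+\rho+\dots+\rho^{2n-2}\ge\frac12$. Hence, for real $s,t$ and $i+j=n-1$,
\[
 \sum_{\nu=0}^{2n-2}s^\nu t^{2n-2-\nu}\ge\tfrac12\max(|s|,|t|)^{2n-2}
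 \ge\tfrac12s^{2i}t^{2j}.
\]
Apply this to left and right multiplication by $L$. It shows that the $n$-th
contribution is at least $\|L^iGL^j\|^2$. In particular, all contributions are
nonnegative.

If $u$ and $v$ have lengths $i$ and $j$, then the entry of $L^iGL^j$ in row
$uz_lv$ and column $\emptyset$ is $u(X)H_lv(X)$. Taking $n=i+j+1$ proves the
lemma.
\end{proof}

\end{document}
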